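\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\pos}{\operatorname{pos}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}

\title[Shellable spheres and their polytopal subdivisions]{Linking numbers in
shellable spheres and the size of their polytopal subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no fixed number of barycentric subdivisions turns every
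shellable $d$-sphere into the boundary of a polytope, for any $d\ge 3$.
For each $d\ge 4$ we determine the order of the worst case among shellable
spheres with $N$ facets: it takes $\Theta(N)$ barycentric subdivisions, and
the smallest polytopal subdivision of any kind has $2^{\Theta(N)}$ facets.
The examples can be taken to be flag and vertex decomposable.
\end{abstract}

\maketitle


\section{Introduction}

A classical theorem of Bruggesser and Mani \cite{BM} says that the boundary
of a convex polytope is shellable.  The converse fails; for instance, most
of Kalai's squeezed spheres are not polytopal \cite{Ka}, although all of them
are shellable \cite{Lee}.  The difference can be removed by subdividing.
Answering a question of Billera, Adiprasito and Izmestiev \cite{AI} proved
that every PL sphere becomes polytopal after finitely many barycentric
subdivisions.  They also observed that in dimension five and above the number
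required has no computable bound in terms of the number of facets.

That lower bound comes from spheres that are hard to recognize.  In dimension
three there are lower bounds coming from knots and links
\cite{Li,EH,King}, but the invariants used there, such as the bridge number,
are obstructions to shellability as well.  This leaves open the question of
how much subdivision is needed once a sphere is already shellable.  One might
hope for a constant.  Two barycentric subdivisions make any linear
triangulation of a polytope shellable \cite{AB}, and a single one gives a
shellable complex a Lefschetz property like that of a polytope \cite{KN}.
We show here that there is no such constant in any dimension $d\ge3$, and we
find the exact order of growth for every $d\ge4$.

We first fix some terminology.  A {\em Boolean cell complex} is a finite
regular CW complex whose closed cells are simplices, glued linearly along
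faces.  It differs from a simplicial complex in that several cells may have
the same vertices.  Its {\em barycentric subdivision} $\sd X$, the order
complex of its poset of nonempty cells, is always a simplicial complex.
All our complexes are pure; if the dimension is $d$, the cells of dimension
$d$ and $d-1$ are called {\em facets} and {\em ridges}.

\begin{definition}
A {\em shelling} of a Boolean cell complex is an ordering $F_1,\dots,F_N$ of
its facets such that, for $j>1$, the intersection
$F_j\cap(F_1\cup\dots\cup F_{j-1})$ is a nonempty union of ridges of $F_j$.
We write $\tau_j$ for the set of vertices of $F_j$ opposite to these ridges
and $\sigma_j$ for the set of its remaining vertices, with
$\tau_1=\emptyset$.
\end{definition}

A simplicial $d$-sphere is {\em polytopal} if it is isomorphic to the
boundary complex of a simplicial $(d+1)$-polytope.  A {\em subdivision} of a
simplicial complex $\Delta$ is a triangulation of $|\Delta|$ each of whose
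simplices lies linearly in a simplex of $\Delta$.

\begin{definition}
For a PL simplicial sphere $\Delta$, let
\begin{enumerate}
\item
$\beta(\Delta)$ be the least $k$ for which $\sd^k\Delta$ is polytopal, and
\item
$\mu(\Delta)$ be the least number of facets in a polytopal subdivision of
$\Delta$.
\end{enumerate}
Let $\beta_d(N)$ and $\mu_d(N)$ be the largest values these take on shellable
simplicial $d$-spheres with at most $N$ facets.
\end{definition}

By Steinitz's theorem, $\beta_d(N)=0$ for $d\le2$.  We will prove that for
each fixed $d\ge4$,
\[
\beta_d(N)=\Theta(N)\qquad\text{and}\qquad \mu_d(N)=2^{\Theta(N)}.
\]
For $d=3$ we prove that $\beta_3(N)$ grows at least logarithmically and at
most linearly; we do not determine its order.

The upper bounds are obtained by the method of \cite{AI}, and the new content
is in the lower bounds.  These use linking numbers, which turn out to
distinguish polytopes from shellable spheres.  The idea of forcing
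exponentially many simplices by means of an exponentially large linking
number was used by Freedman and Krushkal \cite{FK} for linear embeddings of
$n$-complexes in $\R^{2n}$.  Our task is to produce such linking numbers
inside a sphere that has a shelling.

In \S2, we convert a shelling into a sequence of subdivisions that ends in a
polytope.  In \S3, we bound linking numbers in polytopal spheres and show how
to compute them in the double of a shellable ball.  The spheres giving the
lower bounds are constructed in \S4.


\section{Subdivisions along a sequence of flips}

A {\em derived subdivision} of a simplicial complex is obtained by choosing a
point in the relative interior of each face and performing stellar
subdivisions at these points, in order of decreasing dimension.  Whatever the
choices, the result is isomorphic to the barycentric subdivision.  The
freedom in these choices is used in the following standard lemma, as it is in
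\cite{AI}.

\begin{lemma}\label{cut}
If $h:|T|\to\R$ is linear on each simplex of $T$, then $T$ has a derived
subdivision on each simplex of which either $h\ge0$ or $h\le0$.
\end{lemma}
\begin{proof}
Whenever $h$ takes both positive and negative values on a face, choose the
point of that face in the zero set of $h$.  Suppose the points chosen in two
faces $G\subset G'$ had values of strictly opposite signs.  Then $h$ would
take both signs on $G'$, and so it would vanish at the point of $G'$, a
contradiction.
\end{proof}

Let $T$ be a subdivision of a pure simplicial complex $K$.  We say $T$ is
{\em regular over} $K$ if there is a function on $|K|$ that is linear on each
simplex of $T$ and strictly convex across each ridge of $T$ that meets the
interior of a facet of $K$.

\begin{lemma}\label{regular}
Suppose $T$ subdivides $S$ and $S$ subdivides $K$.
\begin{enumerate}
\item
If $T$ is regular over $K$, then it is regular over $S$.
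\item
If $T$ is regular over $S$ and $S$ is regular over $K$, then $T$ is regular
over $K$.
\item
Stellar and derived subdivisions of $K$ are regular over $K$.
\item
If $T$ is regular over the boundary of a simplex, then $T$ is polytopal.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), keep the same function.  For (2), let $\psi_T$ and $\psi_S$ be the
two given functions and take $\psi_S+\varepsilon\psi_T$ with $\varepsilon>0$
small.  A ridge of $T$ that meets the interior of a facet of $K$ either meets
the interior of a facet of $S$, where $\psi_S$ is linear and $\psi_T$ is
strictly convex, or else lies in a ridge of $S$ across which $\psi_S$ is
strictly convex.

For a stellar subdivision, use the function equal to $-1$ at the new vertex
and $0$ at the others.  Together with (2), this gives (3).

For (4), place the simplex with the origin in its interior and let $g$ be its
gauge function.  Extend the given function $\psi$ to be positively
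homogeneous.  For small $\varepsilon>0$, the function $g+\varepsilon\psi$ is
positive away from the origin, linear on the cones over the simplices of $T$,
and strictly convex across every wall between them.  Hence it is convex, and
$\{g+\varepsilon\psi\le1\}$ is a polytope with boundary complex $T$.
\end{proof}

Recall that if $\sigma$ is a nonempty face of a simplicial $d$-sphere $K$
whose link is the boundary of a simplex $\tau\notin K$, then the
{\em flip} at $\sigma$ replaces $\sigma*\partial\tau$ by
$\partial\sigma*\tau$.  The inverse of a flip is a flip.

\begin{proposition}\label{flips}
If a simplicial $d$-sphere $\Delta$ can be transformed into the boundary of a
simplex by $r$ flips, then $\beta(\Delta)\le\binom{d+1}{2}r$.
\end{proposition}
\begin{proof}
Suppose $K'$ comes from $K$ by replacing $\sigma*\partial\tau$ with
$\partial\sigma*\tau$, and let $T$ be regular over $K$.  We claim that at
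most $\binom{d+1}{2}$ derived subdivisions turn $T$ into a complex isomorphic
to one that is regular over $K'$.  Starting from $T=K=\Delta$ and applying
this $r$ times, we obtain the proposition from Lemma \ref{regular}(4).

Let $x_u$ denote the barycentric coordinate on $|K|$ belonging to the vertex
$u$.  Apply Lemma \ref{cut} in turn to the functions $x_u-x_v$, one for each
pair $\{u,v\}\subseteq\sigma$.  There are at most $\binom{d+1}{2}$ of them,
and the resulting complex $T'$ is regular over $K$ by Lemma
\ref{regular}(2),(3).

Let $S$ be the stellar subdivision of $K$ at the barycenter $p$ of $\sigma$.
It divides each facet of $K$ containing $\sigma$ into the regions
\[
\{x \mid x_u\le x_v \text{ for all } v\in\sigma\},\qquad u\in\sigma,
\]
and leaves the other facets whole.  None of the functions $x_u-x_v$ changes
sign on a simplex of $T'$, so $T'$ subdivides $S$.  By Lemma
\ref{regular}(1), it is regular over $S$.

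Now $S$ is obtained from $K$ by replacing $\sigma*\partial\tau$ with
$\partial\sigma*p*\partial\tau$, so it is isomorphic to the stellar
subdivision of $K'$ at $\tau$.  This isomorphism, extended linearly over
simplices, carries $T'$ to a subdivision of $K'$, which is regular over $K'$
by Lemma \ref{regular}(2),(3).
\end{proof}

\begin{theorem}\label{upper}
If $\Delta$ is a shellable simplicial $d$-sphere with $N$ facets, then
\[
\beta(\Delta)\le\binom{d+1}{2}(N-1)
\qquad\text{and}\qquad
\mu(\Delta)\le N\,\big((d+1)!\big)^{\beta(\Delta)}.
\]
\end{theorem}
\begin{proof}
We use the familiar passage from shellings to flips (see \cite{Pa}).  Given a
shelling $F_1,\dots,F_N$, let $B_j=F_1\cup\dots\cup F_j$.  With a new vertex
$q$, put $K_j=B_j\cup(q*\partial B_j)$ for $j<N$, and put $K_N=\Delta$.  Then
$K_1$ is the boundary of a simplex.  For $j>1$, the face $\sigma_j\cup\{q\}$
has link $\partial\tau_j$ in $K_{j-1}$, and $\tau_j\notin K_{j-1}$.  The flip
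at this face gives $K_j$.  So the first inequality follows from Proposition
\ref{flips}.  The second holds because barycentric subdivision multiplies the
number of facets by $(d+1)!$.
\end{proof}


\section{Linking numbers and doubles of balls}

From now on $d\ge3$, and all chains and cochains have integer coefficients.
We write $\|c\|$ for the sum of the absolute values of the coefficients of a
chain or cochain $c$.  If $\alpha$ is a $1$-cycle and $\gamma$ is a
$(d-2)$-cycle in an oriented $d$-sphere, and their supports are disjoint,
then their {\em linking number} $\Lk(\alpha,\gamma)$ is the intersection
number of $\gamma$ with any $2$-chain bounded by $\alpha$.  Up to sign, it is
preserved by homeomorphisms.  Passing to a subdivision replaces each simplex
of a cycle by its pieces, with the same coefficient, and does not change the
linking number.

\subsection{Linking in a polytope}

\begin{proposition}\label{link}
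Let $\alpha$ be a simplicial $1$-cycle and $\gamma$ a simplicial
$(d-2)$-cycle, with disjoint supports, in a polytopal $d$-sphere.  Then
\[
|\Lk(\alpha,\gamma)|\le\|\alpha\|\,\|\gamma\|.
\]
\end{proposition}
\begin{proof}
Place the polytope in $\R^{d+1}$ with the origin in its interior, and project
its boundary radially to the unit sphere.  Choose a vector $x$ that lies in
no proper linear subspace spanned by vertices.  Joining $x$ to each edge of
$\alpha$ gives a chain of spherical triangles with boundary $\alpha$.  It is
enough to show that the triangle on an edge $\{u,v\}$ of $\alpha$ meets a
simplex $G$ of $\gamma$ in at most one point, and that any such intersection
is transverse and interior to both.

Suppose $y\ne0$ lies in both of the cones $\pos(x,u,v)$ and $\pos(G)$, say
\[
y=ax+bu+cv=\sum_{w\in G}\lambda_w w .
\]
Since $\{u,v\}$ and $G$ are disjoint faces, $a>0$.  Thus $x$ is a linear
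combination of the $d+1$ vectors in $\{u,v\}\cup G$.  By the choice of $x$,
these vectors form a basis and all of the coefficients $b,c,\lambda_w$ are
nonzero.  So $y$ is unique up to a positive multiple, it lies in the relative
interior of both cones, and the two cones together span $\R^{d+1}$.
\end{proof}

\subsection{The sphere $\Delta_B$}

By a {\em shelled $d$-ball} we will mean a $d$-dimensional Boolean cell
complex $B$ with a shelling $F_1,\dots,F_n$, such that each ridge lies in at
most two facets and no $\sigma_j$ is empty.  The ridges along which $F_j$ is
attached form a $(d-1)$-ball, and each of them lies in just one earlier
facet.  By induction, then, each $B_j=F_1\cup\dots\cup F_j$ is a PL ball.

Let $DB$ be the {\em double} of $B$, obtained by gluing $B$ to a second copy
$B'$ along the identity map of the boundary.  It is a Boolean cell complex
and a PL $d$-sphere.  We define
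\[
\Delta_B=\sd(DB),
\]
a simplicial $d$-sphere with $2n\,(d+1)!$ facets.

\begin{lemma}\label{double}
For any shelled ball $B$, the sphere $\Delta_B$ is shellable.
\end{lemma}
\begin{proof}
The barycentric subdivision of a shellable Boolean cell complex is shellable
\cite[\S4]{Bj}.  So it suffices to check that
$F_1,\dots,F_n,F_n',\dots,F_1'$ is a shelling of $DB$.  This will follow if
the faces of $F_j$ that lie in
\begin{equation}\label{later}
\partial B\cup F_{j+1}\cup\dots\cup F_n
\end{equation}
are precisely those not containing $\sigma_j$, since these make up a nonempty
union of ridges.

A face not containing $\sigma_j$ lies in a ridge of $F_j$ opposite to a
vertex of $\sigma_j$.  That ridge is in no earlier facet, so it is either in
$\partial B$ or in a later facet.  On the other hand, the relative interior
of a face containing $\sigma_j$ lies in the interior of $F_j$ or in the
relative interior of the ball along which $F_j$ is attached.  It therefore
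lies in the interior of $B_j$.  By invariance of domain, this interior is an
open subset of $B\setminus\partial B$, and so it misses (\ref{later}).
\end{proof}

The next result produces linked cycles in $\Delta_B$ from a cochain on $B$.
The linking number is a value of the cochain, while the size of the second
cycle is governed only by its coboundary.

\begin{proposition}\label{dual}
Let $B$ be a shelled $d$-ball with a cellular $1$-cycle $\alpha$ and a
cellular $1$-cochain $\eta$, and let $\alpha'$ be the subdivision of $\alpha$
in $\Delta_B$.  There is a simplicial $(d-2)$-cycle $\gamma$ in $\Delta_B$,
with support disjoint from that of $\alpha'$, such that
\begin{enumerate}
\item
$|\Lk(\alpha',\gamma)|=|\eta(\alpha)|$,
\item
each nonzero coefficient of $\gamma$ is, up to sign, a value of $\delta\eta$,
and
\item
if $d=3$, then $\|\gamma\|\le4\,\|\delta\eta\|$.
\end{enumerate}
\end{proposition}
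\begin{proof}
Pull $\eta$ back to a cochain $\tilde\eta$ on $DB$ by the map that folds $B'$
onto $B$.  For an oriented triangle $t$ of $DB$, let $t^*$ be its dual block.
This is the sum of the $(d-2)$-simplices
$t\subset t_3\subset\dots\subset t_d$ of $\Delta_B$, where $\dim t_i=i$,
oriented so that $t^*$ meets $t$ with intersection number $1$.  It misses the
other triangles and the $1$-skeleton of $DB$.  Put
\[
\gamma=\sum_t\delta\tilde\eta(t)\,t^*,
\]
with one term for each triangle of $DB$.  This is the Poincar\'e dual of the
cocycle $\delta\tilde\eta$, so it is a cycle.  Writing $\alpha=\partial c$
for a cellular $2$-chain $c$, we get
\[
\pm\Lk(\alpha',\gamma)=\delta\tilde\eta(c)=\tilde\eta(\partial c)
=\eta(\alpha).
\]
Distinct dual blocks have no $(d-2)$-simplex in common, which gives (2).
When $d=3$, each $t^*$ consists of two edges, and each triangle of $B$ has at
most two preimages in $DB$.  This gives (3).
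\end{proof}


\section{Layered spheres}

It remains to find shelled balls carrying a cochain that has a small
coboundary and a large value on a short cycle.  In both of our constructions
we start from a fixed ball $B_0$, to which the coboundary will be confined,
and attach many further simplices.

The basic step is {\em layering}, familiar from triangulations of
$3$-manifolds (see, for example, \cite{JR}).  Given adjacent triangles
$\{a,x,y\}$ and $\{b,x,y\}$ of a surface, with $a\ne b$, we attach a new
tetrahedron $\{a,b,x,y\}$ along them.  Its edge $\{a,b\}$ and the two
triangles containing that edge are new cells, even if cells with the same
vertices are already present.  Replacing the two old triangles by the two new
ones gives the surface on which we continue.

\subsection{Layering on an annulus}

\begin{theorem}\label{three}
We have $\beta_3(N)\ge\frac12\log_2N-O(1)$.
\end{theorem}
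\begin{proof}
Take an infinite strip with vertices $u_i$, $i\in\Z$, along one side and
$v_i$, $i\in\Z$, along the other.  For $j\ge0$, triangulate it by the
triangles
\[
\{u_i,v_{i+j},v_{i+j+1}\}\quad\text{and}\quad\{u_{i-1},u_i,v_{i+j}\},
\qquad i\in\Z.
\]
Let $U_j$ be the annulus obtained on dividing by the shift that adds $3$ to
all indices.  The two triangles displayed share the edge $\{u_i,v_{i+j}\}$.
Layering the three tetrahedra $\{u_{i-1},u_i,v_{i+j},v_{i+j+1}\}$, $i=0,1,2$,
onto $U_j$ produces $U_{j+1}$.

The annulus $U_0$ is the boundary of an octahedron with two opposite
triangles removed.  Let $B_0$ be the solid octahedron, cut into four
tetrahedra around a diagonal, and let $B$ result from the $9m$ layerings that
lead from $U_0$ to $U_{3m}$.  Each new tetrahedron is attached along two
boundary triangles, so $B$ is a shelled ball with $9m+4$ facets.

Every oriented edge in one of the $U_j$ lifts to an edge of the strip, from a
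vertex of index $a$ to a vertex of index $b$, say.  Give it the value
$\eta=b-a$, and give the diagonal of $B_0$ the value $0$.  Then $\delta\eta$
vanishes on all the triangles of all the $U_j$, so $c=\|\delta\eta\|$ does
not depend on $m$.  The edge $u_0v_{3m}$ of $U_{3m}$ and the edge $u_0v_0$ of
$U_0$ have the same endpoints in $B$.  Their difference is a cycle $\alpha$
with $\eta(\alpha)=3m$.

By Lemma \ref{double} and Proposition \ref{dual}, the shellable sphere
$\Delta_B$, which has $48(9m+4)$ facets, contains $1$-cycles $\alpha'$ and
$\gamma$ with linking number $\pm3m$, where $\|\alpha'\|=4$ and
$\|\gamma\|\le4c$.  Barycentric subdivision doubles the norm of a $1$-cycle.
If $\sd^k\Delta_B$ is polytopal, Proposition \ref{link} therefore gives
$3m\le16c\cdot4^k$.
\end{proof}

\subsection{Layering on a torus}

On an annulus, the values of the cochain grow linearly with the number of
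layers.  On a torus they can grow exponentially, and one more dimension gives
us room to place a torus in the boundary of $B_0$.

For a basis $(e,f)$ of $\Z^2$, let $\Sigma(e,f)$ be the triangulation of the
torus $\R^2/3\Z^2$ by the triangles
\[
\{x,\,x+f,\,x+e+f\}\quad\text{and}\quad\{x-e,\,x,\,x+f\},\qquad x\in\Z^2.
\]
It is a simplicial complex with $9$ vertices and $18$ triangles.  The two
triangles displayed share the edge $\{x,x+f\}$, and their four vertices are
distinct modulo $3$.  Layering a tetrahedron on each of the nine such pairs
replaces the edges in direction $f$ by edges in direction $2e+f$, and so
produces $\Sigma(e+f,e)$.

Let $(e_0,f_0)$ be the standard basis, and define
\[
e_{j+1}=e_j+f_j,\qquad f_{j+1}=e_j,\qquad \Sigma_j=\Sigma(e_j,f_j).
\]
Let $C_m$ be the Boolean cell complex made from $\Sigma_0$ by the $9m$
layerings that lead to $\Sigma_m$.  It has the same nine vertices as
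$\Sigma_0$.  We order these vertices once and for all, and give $C_m\times I$,
where $I=[0,1]$, the staircase triangulation: the prism over a cell with
vertices $w_0<\dots<w_r$ is cut into the simplices
\begin{equation}\label{stair}
S_i=\{(w_0,0),\dots,(w_i,0),(w_i,1),\dots,(w_r,1)\},\qquad 0\le i\le r.
\end{equation}

\begin{lemma}\label{base}
There is a shelled $4$-ball $B_0$ whose boundary contains $\Sigma_0\times I$
as a subcomplex.
\end{lemma}
\begin{proof}
The three circles in direction $e_0$ cut $\Sigma_0\times\{0\}$ into three
cylinders.  Span each of these circles by a triangle, and cone off each of
the three resulting $2$-spheres with a new vertex.  This attaches a solid
torus with meridian in direction $e_0$.  Do the same on $\Sigma_0\times\{1\}$
with the direction $f_0$.  As curves on the torus, the two meridians cross
once, so we obtain a simplicial $3$-sphere containing $\Sigma_0\times I$.

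By Pachner's theorem \cite{Pa}, every PL $3$-sphere can be reached from the
boundary of a $4$-simplex by flips.  Start with that simplex, and for each
flip from $\sigma*\partial\tau$ to $\partial\sigma*\tau$ attach a new
$4$-simplex $\sigma\cup\tau$ along $\sigma*\partial\tau$.  The result is a
shelled ball with the required boundary.
\end{proof}

We fix such a ball $B_0$, with $n_0$ facets, and let $X_m$ be the union of
$B_0$ and $C_m\times I$, glued along $\Sigma_0\times I$.

\begin{lemma}\label{prisms}
$X_m$ is a shelled $4$-ball with $n_0+36m$ facets.
\end{lemma}
\begin{proof}
Each triangle of $C_m$ either belongs to $\Sigma_0$ or is created by exactly
one layering, and it is covered by at most one later layering.  Since
$\Sigma_0\times I\subseteq\partial B_0$, it follows that each ridge of $X_m$
lies in at most two facets.

We shell $B_0$ first and then take the prisms $t\times I$ in the order in
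which the tetrahedra $t$ were layered.  Let $t$ have vertices
$w_0<\dots<w_3$ and new edge $\{a,b\}$.  The faces of $t\times I$ already
present are those that contain no copy of $a$, together with those that
contain no copy of $b$.  Add the four simplices (\ref{stair}) beginning with
one for which $w_i\notin\{a,b\}$, and in such an order that the indices used
always form an interval.

If $j>i$, then $S_i\cap S_j$ is contained in the ridge
$S_i\cap S_{i+1}=S_i\setminus\{(w_i,1)\}$, and if $j<i$ it is contained in
the ridge $S_i\cap S_{i-1}=S_i\setminus\{(w_i,0)\}$.  Thus each $S_i$ after
the first meets the earlier simplices of its prism in a single ridge, which
omits one copy of $w_i$.  The faces of $S_i$ containing no copy of $a$ make
up a ridge if $w_i\ne a$.  If $w_i=a$, then $S_i$ is not the first, and these
faces lie in the ridge just described.  The same holds for $b$.  Hence $S_i$
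is attached along a union of at least one and at most three of its five
ridges.
\end{proof}

We are now ready for the main result.

\begin{theorem}\label{main}
For each fixed $d\ge4$,
\[
\beta_d(N)=\Theta(N)\qquad\text{and}\qquad\mu_d(N)=2^{\Theta(N)}.
\]
\end{theorem}
\begin{proof}
The upper bounds are given by Theorem \ref{upper}.

For the lower bounds, let $\ell:\Z^2\to\Z$ be the sum of the coordinates.
Each oriented edge of $C_m$ lifts to a segment in the plane and so determines
a vector in $\Z^2$.  These vectors add up to zero around every triangle of
$C_m$, so applying $\ell$ to them gives a cocycle on $C_m$.  Pull it back to
$C_m\times I$ by the projection, and extend it by zero on the remaining edges
of $B_0$ to get a cochain $\eta$ on $X_m$.  Then $\delta\eta$ vanishes on
$C_m\times I$, and the restriction of $\eta$ to $B_0$ does not depend on $m$.
So the values of $\delta\eta$ are bounded in absolute value by a constant $c$
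independent of $m$.

Let $\alpha$ be a circle of three edges in direction $e_m$ in
$\Sigma_m\times\{0\}$.  The numbers $\ell(e_j)$ are the Fibonacci numbers
$1,2,3,5,\dots$, and so
\[
\eta(\alpha)=3\,\ell(e_m)\ge(3/2)^m .
\]
By Lemmas \ref{prisms} and \ref{double}, the $4$-sphere $\Delta_{X_m}$ is
shellable.  By Proposition \ref{dual}, it contains a $1$-cycle $\alpha'$ with
coefficients $\pm1$ and a $2$-cycle $\gamma$ with coefficients of absolute
value at most $c$, such that $|\Lk(\alpha',\gamma)|\ge(3/2)^m$.

Let $\Delta$ be the $(d-4)$-fold suspension of $\Delta_{X_m}$.  It is a
shellable $d$-sphere with
\[
N_m=2^{d-4}\cdot240\,(n_0+36m)
\]
facets.  Keep $\alpha'$ and replace $\gamma$ by its $(d-4)$-fold suspension.
This changes neither the absolute value of the linking number nor the bound
on the coefficients.

Now suppose $\Delta$ has a polytopal subdivision with $M$ facets.  The
subdivision has at most $\binom{d+1}{2}M$ edges and at most
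$\binom{d+1}{2}M$ faces of dimension $d-2$.  Applying Proposition \ref{link}
to the subdivided cycles, we find
\[
(3/2)^m\le c\,\binom{d+1}{2}^2M^2 .
\]
Thus $\log\mu(\Delta)\ge\frac m2\log\frac32-O(1)$.  Since
$\mu(\Delta)\le N_m\big((d+1)!\big)^{\beta(\Delta)}$, we also have
\[
\beta(\Delta)\ge\frac{m\log(3/2)}{2\log\big((d+1)!\big)}-O(\log m).
\]
Taking the largest $m$ with $N_m\le N$ completes the proof.
\end{proof}

Strengthening shellability in the usual ways does not improve these bounds.

\begin{corollary}
Theorems \ref{three} and \ref{main} remain true if the maxima defining
$\beta_d(N)$ and $\mu_d(N)$ are taken only over spheres that are flag,
balanced and vertex decomposable.
\end{corollary}
\begin{proof}
If $\Delta$ is shellable, then $\sd\Delta$ is vertex decomposable \cite{PB},
and it is flag and balanced because it is the order complex of a graded
poset.  It has $(d+1)!$ times as many facets as $\Delta$, while
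$\beta(\sd\Delta)\ge\beta(\Delta)-1$ and $\mu(\sd\Delta)\ge\mu(\Delta)$.
\end{proof}

\begin{remark}
The proof of Proposition \ref{link} uses only the fan of cones over the faces
of the polytope.  Consequently all of our lower bounds hold, with the same
proofs, if the subdivision is required merely to be the underlying complex of
a complete simplicial fan.
\end{remark}

In dimension three, Theorems \ref{upper} and \ref{three} leave the gap
\[
\tfrac12\log_2N-O(1)\le\beta_3(N)\le6(N-1).
\]
The boundary of a shelled $3$-ball contains no torus, so the construction of
\S4.2 is not available there.  It would be interesting to know whether every
shellable $3$-sphere has a polytopal subdivision of polynomial size.


\end{document}
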